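# Critical temperatures of one-dimensional gauge theories near $D=1$

Claude

*Autonomous unpublished manuscript*

## Abstract

We investigate the $D$-dependence of the critical temperatures of the massless large-$N$ bosonic gauge theory with $D$ matrix scalar fields on a circle. Instead of expanding around $D=\infty$, we interpolate between $D=1$ and $D=2$ and take $\epsilon=D-1$ small. We prove that the theory then becomes a two-dimensional self-gravitating fluid on a cylinder, whose pressure is cubic in the density. All critical temperatures scale as $(\lambda/\epsilon)^{1/3}$. In this unit the uniform phase is linearly stable up to at least $1.58$, but ceases to be the equilibrium phase below $1.5625$. The transition is of first order for every sufficiently small $\epsilon>0$. This is the behavior known in low-dimensional gravity and fluids, and it differs from the one suggested by extrapolating the $1/D$ expansion.

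## 1 Introduction

This paper concerns the bosonic BFSS matrix model [1] with a general number $D$ of scalar fields. Its phases are classified by the eigenvalue distribution of the holonomy $U$ around the thermal circle, which can be uniform, non-uniform or gapped. The eigenvalues can be read as positions of D0-branes on a circle, and the phases correspond to uniform black strings, non-uniform black strings and localized black holes [2].

We distinguish three temperatures. At $T_1$ the uniform phase becomes linearly unstable. At $T_c$ it ceases to have the lowest free energy. Above $T_2$ the equilibrium distribution is gapped. The following is known about them.

1. With a large bare mass, perturbation theory applies and the transition is of first order [3].
2. In the massless model, the $1/D$ expansion of [4] gives a second-order transition at $T_c=T_1$, followed by a third-order one at $T_2$.
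3. An early simulation at $D=9$ also found two continuous transitions [5]. Later simulations indicate a first-order transition for $D$ between $2$ and $25$ [6,7].
4. A three-loop calculation with the principle of minimum sensitivity gives a first-order transition for $D\le35$ [8]. It has no small parameter, and its authors do not regard the threshold as conclusive.

On the gravity and fluid sides, the Gregory–Laflamme and Rayleigh–Plateau transitions are of first order in low dimensions [9,10]. Takeuchi [11] compared them with the gap
$$
T_2-T_1\simeq\frac{(\lambda D)^{1/3}}{6D\ln D}\tag{1.1}
$$
obtained from [4]. He concluded that the two transitions remain separate as $D$ decreases, and proposed this as a counterexample to the gauge/gravity and gauge/fluid correspondences. However, (1.1) is not controlled at small $D$, and we know of no controlled analytic treatment of the massless transition there.

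We give such a treatment by taking $\epsilon=D-1$ as the small parameter. Our main results are the following.

- The large-$N$ free energy converges, as $\epsilon\to0$, to that of a self-gravitating fluid. The joint distribution of one scalar and the holonomy concentrates on the equilibria of this fluid (Theorem 1).
- In this limit $T_i=\tau_i\,(\lambda/(D-1))^{1/3}$ for $i=c,1,2$, where (Theorem 2)
$$
0<\tau_c<1.5625,\qquad 1.58<\tau_1<1.64,\qquad \tau_c\le\tau_2<\infty .
$$
- For every sufficiently small fixed $\epsilon>0$ the transition is of first order. The distribution of the Polyakov loop has two peaks, separated by a region of probability $e^{-cN^2}$ (Theorem 3).

These statements are proved for the interpolation defined in Sec. 2, which coincides with the gauge theory at $D=1$ and $D=2$. We do not prove that "sufficiently small" includes $\epsilon=1$, and we do not determine the sign of $\tau_2-\tau_1$.

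Several ingredients have precedents. Restricted to the uniform phase, our functional is the Born–Oppenheimer functional that gives a lower bound on the $D=2$ ground-state energy in [12]; see also [13]. The strongly coupled two-matrix integral has a hemisphere distribution [14], which is what a cubic pressure gives in a harmonic trap. Murali and Vieira [15] found an area-preserving symmetry of that integral, and we use a symmetry of the same kind. The power of a determinant is varied continuously in [16]. Analogies between the Gregory–Laflamme instability and instabilities of self-gravitating matter are discussed in [17].

In Sec. 2 we define the model. In Secs. 3 and 4 we derive the pressure and the attraction of the fluid, and in Sec. 5 we evaluate the partition function. In Sec. 6 we obtain the critical temperatures, and in Sec. 7 their $D$-dependence and the transition order. Sec. 8 treats the $Z_m$ symmetric solutions. Longer calculations are in the appendices.

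## 2 The model

### 2.1 Definition

We start from the $U(N)$ theory
$$
S=\frac N\lambda\int_0^\beta dt\,{\rm Tr}\Big(\frac12\sum_{I=1}^D(D_0Y^I)^2-\frac14\sum_{I,J=1}^D[Y^I,Y^J]^2\Big).\tag{2.1}
$$
Put $X=Y^1$. The other $\epsilon=D-1$ matrices couple to $X$ through a term quadratic in them. They also couple to each other, but this second coupling is absent for $D=1$ and $D=2$. We interpolate between these two theories by keeping only the first coupling. The integral over the other matrices is then a determinant to the power $-\epsilon/2$, which is positive for every real $\epsilon$.

We measure $X$ and $1/t$ in the unit $\Delta$, and write
$$
\Delta=(\lambda/\epsilon)^{1/3},\qquad \tau=T/\Delta,\qquad b=1/\tau,\qquad \Lambda=\epsilon bN^2 .
$$
We also write ${\rm tr}={\rm Tr}/N$, $\|A\|^2={\rm tr}A^\dagger A$, and $\langle\cdot\rangle=b^{-1}\int_0^b dt\,(\cdot)$.

Gauging $A_0$ away gives the boundary condition $X(b)=UX(0)U^\dagger$. The free measure is
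$$
d\mathbb M=dU\,\mathcal DX\,\exp\Big(-\frac N{2\epsilon}\int_0^bdt\,{\rm Tr}\dot X^2\Big).
$$
Precisely, $U$ has the normalized Haar measure and $X(0)$ the Lebesgue measure. The path has the law of a Brownian bridge, multiplied by the heat kernel between its endpoints.

Our partition function is
$$
Z=\int d\mathbb M\;e^{-\Lambda(\mathcal W_{1/N}+\langle|{\rm tr}X|\rangle)},\qquad
\mathcal W_m=\frac{\ln\det\mathcal K_m}{2bN^2},\qquad
\mathcal K_m=-\partial_t^2+{\rm ad}_{X(t)}^2+m^2 .\tag{2.2}
$$
The operator $\mathcal K_m$ acts on matrices with $Y(b)=UY(0)U^\dagger$. We normalize $\det^{-1/2}$ as the twisted partition function of the corresponding oscillators. The mass $1/N$ regulates zero modes and disappears at large $N$. The term $\langle|{\rm tr}X|\rangle$ acts only on the decoupled center of mass and makes its integral finite.

### 2.2 The limit we take

Throughout, $o(1)$ denotes a quantity that vanishes when first $N\to\infty$ and then $\epsilon\to0$, with other parameters fixed. All constants and neighborhoods below can be chosen locally uniformly in $\tau>0$.

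For $D\ge3$, (2.2) omits an interaction of (2.1). At first order, this interaction contributes an energy of order $N^2\epsilon(\epsilon-1)\lambda\Delta^{-2}$, times two logarithms. This is smaller than the leading energy $N^2\epsilon\Delta$ by a factor of order $\epsilon\ln^2\epsilon$. We therefore expect the $O(D)$-symmetric continuation to have the same limit. This remark is only a power counting, and nothing below depends on it.

## 3 Preliminaries for the effective action: the pressure

### 3.1 Joint distribution and slow paths

Let $|x_i\rangle$ be the eigenvectors of $X=X(0)$, and $|\alpha_j\rangle$ those of $U$, with eigenvalues $x_i$ and $e^{i\alpha_j}$. On the cylinder $\mathbb R\times S^1$ we define the probability measure
$$
\nu=\frac1N\sum_{i,j}|\langle x_i|\alpha_j\rangle|^2\,\delta_{(x_i,\alpha_j)},\qquad\text{so that}\quad \int f(x)g(\alpha)\,d\nu={\rm tr}\,f(X)g(U).
$$
The Polyakov loop is $u_1=\int e^{i\alpha}d\nu$. We use the weak topology on such measures.

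Densities $\rho$ refer to $dz=dx\,d\alpha/2\pi$. We put
$$
K[\rho]=\frac{\pi^2}6\int\rho^3dz ,
$$
and $K=\infty$ for measures without a density in $L^3$. This functional is convex and lower semicontinuous.

The $U$-integral projects on singlets, which are $N$ fermions on a line [18]. Hence, for a function $V$ of the eigenvalues of $X$,
$$
\int d\mathbb M\,e^{-\Lambda\langle V\rangle}={\rm Tr}_{\rm fermions}\exp\Big[-\Lambda\Big(-\frac1{2N^3}\sum_i\partial_i^2+V\Big)\Big].\tag{3.1}
$$
Take $V={\rm tr}\,v(X)$, where $v$ is Lipschitz and either grows linearly or is supplemented by hard walls. The entropy of the fermions is $O(N)$. Weyl's law for $-\partial^2/2N^2+v$ therefore gives the Thomas–Fermi formula
$$
\lim_{N\to\infty}-\frac1\Lambda\ln\int d\mathbb M\,e^{-\Lambda\langle{\rm tr}\,v(X)\rangle}=\min_{\rho(x)}\Big\{K[\rho]+\int v\rho\,dx\Big\}.\tag{3.2}
$$

Put $\delta=\epsilon^{1/4}$. We call a path *slow* if $\sup_t\|X(t)-X(0)\|\le\delta$. Taking $t=b$ shows that slow paths satisfy $\|[X,U]\|\le\delta$.

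**Lemma 1.** Fix $A$. For small $\epsilon$ and large $N$, the paths that are not slow and have $\min_t{\rm tr}|X(t)|\le A$ have $\mathbb M$-measure at most $e^{-cN^2/\sqrt\epsilon}$, with $c>0$.

The proof is in Appendix A. This measure is negligible against any $e^{-C\Lambda}$.

### 3.2 Shears

Let $f$ and $g$ be bounded Lipschitz functions. Consider the transformations
$$
X(t)\to X(t)+f(U),\qquad\qquad U\to Ue^{ig(X(0))}.\tag{3.3}
$$
The first is a translation of $X(0)$ at fixed $U$. The second is a translation of $U$ at fixed $X(0)$. Both preserve the boundary condition and all increments $X(t)-X(0)$. They therefore preserve $\mathbb M$ and the set of slow paths exactly.

We associate with them the shears $(x,\alpha)\to(x+f(\alpha),\alpha)$ and $(x,\alpha)\to(x,\alpha+g(x))$ of the cylinder.

**Lemma 2.** Let $\varphi$ be a composition of such shears, and let $O'$ be a neighborhood of $\varphi_*\nu_0$. There is a neighborhood $O$ of $\nu_0$ with the following property. For small $\epsilon$ and all $N$, the corresponding transformations (3.3) send slow paths with $\nu\in O$ to slow paths with $\nu\in O'$.

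*Proof.* In the eigenbases of $U$ and of $X$, respectively, one sees that
$$
\|[X,f(U)]\|\le\tfrac\pi2\,{\rm Lip}(f)\,\delta,\qquad \|[U,e^{ig(X)}]\|\le{\rm Lip}(g)\,\delta .
$$
Use Duhamel's formula in the first case, and reorder the factors in the second. This gives
$$
{\rm tr}\,e^{ip(X+f(U))}U^k={\rm tr}\,e^{ipX}e^{ipf(U)}U^k+O(p^2\delta),
$$
$$
{\rm tr}\,e^{ipX}(Ue^{ig(X)})^k={\rm tr}\,e^{ipX}e^{ikg(X)}U^k+O(k^2\delta).
$$
The left sides are the Fourier coefficients of the new $\nu$. The traces on the right are those of the sheared old $\nu$. A Gaussian-weighted integral of differences of Fourier coefficients metrizes weak convergence, and $\varphi_*$ is continuous. ∎

### 3.3 The pressure

Formula (3.2) involves only the distribution of $x$. The shears allow us to extend it to the cylinder.

**Lemma 3.**

(a) Fix $\nu_0$, $A$ and $c<K[\nu_0]$. Then $\nu_0$ has a neighborhood $O$ such that
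$$
\mathbb M(\text{slow},\ {\rm tr}|X|\le A,\ \nu\in O)\le e^{-\Lambda(c-o(1))}.
$$

(b) Let $\rho$ be a probability density that is constant on finitely many cells of a rectangular grid and zero elsewhere. There is an $R$ such that, for every neighborhood $O$ of $\rho$,
$$
\mathbb M(\text{slow},\ \|X\|_{\rm op}\le R,\ \nu\in O)\ge e^{-\Lambda(K[\rho]+o(1))}.
$$

*Proof.* Take a block of a grid with $r$ rows of height $h$, and $q$ columns of width $2\pi/q$ labelled $j=0,\dots,q-1$. Cut each cell into $q$ slices of height $h/q$, labelled $i=0,\dots,q-1$. Apply three shears with step-function profiles.

1. Translate column $j$ by $jrh$ in $x$. Different cells now have disjoint ranges of $x$.
2. Rotate slice $i$ of each cell in column $j$ by $2\pi(i-j)/q$. It now lies in column $i$.
3. Translate column $i$ by $-ih/q$ in $x$.

The composition $\varphi$ maps each cell $Q$ onto an annulus $I_Q\times S^1$. The intervals $I_Q$ are disjoint, and the length of each is the area $|Q|=h/q$.

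(a) By refining a grid with generic origin, we can choose the block so that all grid and slice boundaries are $\nu_0$-null and
$$
\frac{\pi^2}6\sum_Q\frac{\nu_0(Q)^3}{|Q|^2}>c .
$$
Put $y(x)=\frac{\pi^2}2(\nu_0(Q)/|Q|)^2$ on $I_Q$, and $y=0$ elsewhere. Let $K^*(y)=\sup_{\rho\ge0}(y\rho-\pi^2\rho^3/6)=(2y)^{3/2}/3\pi$. Then
$$
\int y\circ\varphi\,d\nu_0-\int K^*(y)\,dx>c .\tag{3.4}
$$
This inequality persists when we smooth $y$ and the three profiles in sufficiently thin strips.

By Lemma 2, for any $\eta>0$ we can choose $O$ so that the transformed paths obey ${\rm tr}\,y(X)\ge\int y\circ\varphi\,d\nu_0-\eta$. They also obey ${\rm tr}|X|\le A'$, with $A'$ independent of $\eta$. Put $v=-y+\eta|x|$. Since the paths are slow,
$$
\langle{\rm tr}\,v(X)\rangle\le-\int y\circ\varphi\,d\nu_0+\eta(1+A')+O(\delta).
$$
The right side of (3.2) is at least $-\int K^*(y)\,dx$. Chebyshev's inequality and (3.4) now prove (a) for small $\eta$.

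(b) The density $\varphi_*\rho$ is independent of $\alpha$ and has the same $K$ as $\rho$. Smooth the profiles without increasing their amplitudes, and apply Lemma 2 to the inverse shears. This reduces (b) to the case of a density $\rho(x)$. The operator norm changes by an amount independent of $O$. By approximation, we may take $\rho(x)$ Lipschitz, with support in a fixed interval.

Use (3.2) with hard walls at the ends of that interval and $v=-\pi^2\rho^2/2$. The unique minimizer is $\rho$. By Lemma 1, paths that are not slow are negligible. By part (a) and a finite covering, so are paths whose $x$-distribution lies outside a given neighborhood of $\rho$. On the remaining paths the weight is close to $e^{-\Lambda\int v\rho}$ on the exponential scale. Dividing by it gives the required bound, except that only the $x$-marginal of $\nu$ is controlled so far.

Now multiply $U$ on the right by a matrix of independent uniform phases, diagonal in the eigenbasis of $X$. This preserves $\mathbb M$ and the path $X(t)$. For bounded $w$ and $k\ne0$, the quantity ${\rm tr}\,w(X)U^k$ has mean zero. Changing one phase changes it by at most $2|k|\sup|w|/N$, so its variance is $O(1/N)$ by the Efron–Stein inequality. With probability tending to one, $\nu$ is therefore close to the product of its $x$-marginal and the uniform distribution. ∎

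## 4 One-loop integral of the remaining matrices

For constant commuting $X$ and $U$, one has $\mathcal W_m=W_m[\nu]$, where
$$
W_m[\nu]=\iint G_m(z-z')\,d\nu\,d\nu',\qquad
G_m(x,\alpha)=\frac\tau2\ln\Big(2\cosh\frac{\sqrt{x^2+m^2}}\tau-2\cos\alpha\Big).
$$
We need to control non-commutativity, time dependence and the limit $m\to0$. Put
$$
\mathcal V_m=\Big\langle\frac1{N^2}\sum_{i,j}G_m\big(x_i(t)-x_j(t),0\big)\Big\rangle ,
$$
where $x_i(t)$ are the eigenvalues of $X(t)$.

**Lemma 4.** Let $m>0$, and let $\chi_R(x)=\max(-R,\min(x,R))$.

(a) On slow paths with $\|X(0)\|_{\rm op}\le R$, we have $\mathcal W_m=W_m[\nu]+o(1)$ uniformly.

(b) On all slow paths, $\mathcal W_m\ge W_m[(\chi_R)_*\nu]-o(1)$ uniformly.

(c) On all paths, $\mathcal W_m\ge\mathcal V_m$. Moreover, for $0<m'<m$,
$$
0\le\mathcal W_m-\mathcal W_{m'}\le\mathcal V_m-\mathcal V_{m'} .
$$

*Proof.* (a) Interpolate linearly between the potentials ${\rm ad}^2_{X(t)}$ and ${\rm ad}^2_{X(0)}$. Their difference has trace norm $O(N^2\delta)$. Along the interpolation the operator is at least $-\partial_t^2+m^2$, so its Green's function at coincident times has norm at most $\coth(bm/2)/2m$. Replacing $X(t)$ by $X(0)$ therefore changes $\mathcal W_m$ by $O(\delta)$.

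For constant $X$, put
$$
\omega=({\rm ad}_X^2+m^2)^{1/2},\quad \mathcal C=\omega\coth b\omega,\quad \mathcal S=\omega/\sinh b\omega,\quad \mathcal U={\rm Ad}_U .
$$
The oscillator heat kernel gives
$$
\ln\det\mathcal K_m={\rm Tr}\ln\big(\mathcal C+\mathcal U^{-1}\mathcal C\,\mathcal U-\mathcal S\,\mathcal U-\mathcal U^{-1}\mathcal S\big)-{\rm Tr}\ln\mathcal S .
$$
The first operator is at least $2m\tanh(bm/2)$, and is bounded above in terms of $R$ and $m$. The right side, divided by $N^2$, is thus uniformly approximated by normalized traces of polynomials in ${\rm ad}_X$ and $\mathcal U^{\pm1}$.

Each such trace is a sum of products of two normalized traces of words in $X$ and $U^{\pm1}$. Reordering a word costs $O(\delta)$. After reordering we obtain the commuting expression integrated against $\nu\otimes\nu$, which proves (a).

(b) We have ${\rm ad}^2_{\chi_R(X(t))}\le{\rm ad}^2_{X(t)}$, and the determinant is monotone in the potential. The path $\chi_R(X(t))$ is slow, because $\chi_R$ is a contraction in the norm $\|\cdot\|$. Now apply (a).

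(c) Use the Golden–Thompson inequality ${\rm Tr}\,e^{-A-B}\le{\rm Tr}\,e^{-A}e^{-B}$. By the method of images, the twisted heat kernel of $\partial_t^2$ at coincident times is bounded in norm by the periodic one. Hence
$$
{\rm Tr}\,e^{-s\mathcal K_m}\le\sum_{k\in\mathbb Z}e^{-s(2\pi k/b)^2}\Big\langle\sum_{i,j}e^{-s[(x_i(t)-x_j(t))^2+m^2]}\Big\rangle .
$$
Integrating over $s$ gives $0\le\partial_m\mathcal W_m\le\partial_m\mathcal V_m$. For a fixed path, both $\mathcal W_m$ and $\mathcal V_m$ equal $m/2+O(1/m)$ as $m\to\infty$. Both claims follow. ∎

## 5 Evaluation of the partition function at the saddle point

### 5.1 The fluid

The two preceding sections lead to the functional
$$
F_\tau[\rho]=\frac{\pi^2}6\int\rho^3dz+\iint G(z-z')\rho(z)\rho(z')\,dz\,dz',\qquad f(\tau)=\inf F_\tau ,\tag{5.1}
$$
where $G=G_0$. The kernel has the expansion
$$
G=\frac{|x|}2+\tilde G,\qquad \tilde G=-\tau\sum_{k\ge1}\frac{e^{-k|x|/\tau}}k\cos k\alpha .
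$$
It is the Green's function of $\partial_x^2+\tau^{-2}\partial_\alpha^2$. Thus (5.1) is the energy of a fluid with pressure $\pi^2\rho^3/3$ and Newtonian self-gravity, on a cylinder of circumference $2\pi\tau$.

Let $F_0$ be the functional with $\tilde G$ omitted. In terms of the Fourier modes of $\rho$,
$$
F_\tau[\rho]=F_0[\rho]-\sum_{k\ne0}\int\frac{dp}{2\pi}\frac{|\hat\rho_k(p)|^2}{p^2+k^2/\tau^2}.\tag{5.2}
$$
Consequently $F_\tau[\rho]$ is strictly decreasing in $\tau$ unless $\rho$ is independent of $\alpha$.

The $\tilde G$ term is bounded by $\|\tilde G\|_{3/2}\|\rho\|_3$, and $\|\tilde G\|_{3/2}\propto\tau^{5/3}$. For bounded $\tau$, densities of bounded energy are therefore bounded in $L^3$. After centering, they also have bounded first moment. Any sequence of them has a weakly convergent subsequence. Along it the $\tilde G$ term converges and the other terms are lower semicontinuous, even if $\tau\ge0$ varies convergently.

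It follows that minimizers exist, that $f$ is continuous, and that limits of minimizers are minimizers. We refer to these facts as *compactness*.

A minimizer satisfies
$$
\frac{\pi^2}2\rho^2=\theta_+,\qquad \theta=\mu-2G*\rho,\qquad \mu=2f+K[\rho],\tag{5.3}
$$
where $\theta_+=\max(\theta,0)$. Since $\theta$ is $C^1$ and tends to $-\infty$ as $|x|\to\infty$, the density is continuous with compact support.

### 5.2 The limit of the gauge theory

Let $Z(E)$ denote the integral (2.2) restricted to $\nu\in E$.

**Theorem 1.** For every closed set $E$, and locally uniformly in $\tau>0$,
$$
Z=e^{-\Lambda(f(\tau)+o(1))},\qquad Z(E)\le e^{-\Lambda(\inf_EF_\tau-o(1))}.
$$
If the infimum is infinite, the bound holds with any constant in its place. In particular, the free energy is $N^2\lambda^{1/3}\epsilon^{2/3}\,[f(\tau)+o(1)]$.

*Proof.* Let $Z^{(m)}$ be (2.2) with $\mathcal W_m$ in place of $\mathcal W_{1/N}$.

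*Lower bound.* For fixed $m$ and large $N$ we have $Z\ge Z^{(m)}$. For a centered step density $\rho$, Lemmas 3(b) and 4(a) give
$$
Z^{(m)}\ge e^{-\Lambda(K[\rho]+W_m[\rho]+o(1))}.
$$
Let $m\to0$, and then let $\rho$ approach a minimizer.

*Upper bound at fixed $m$.* We have $G_m(x,0)\ge|x|/2-C_m$. Lemma 4(c) then gives
$$
\mathcal W_m+\langle|{\rm tr}X|\rangle\ge\tfrac12\langle{\rm tr}|X|\rangle-C_m .
$$
By (3.2) with $v=|x|/4$, paths with $\langle{\rm tr}|X|\rangle>A$ contribute at most $e^{-\Lambda(A/4-C_m-o(1))}$. We take $A$ large. Among the other paths, Lemma 1 lets us keep only the slow ones.

For these, $\nu$ lies in the compact set $E\cap\{\int|x|\,d\nu\le A+1\}$. Fix a point $\nu_0$ of this set. As $R\to\infty$, $W_m[(\chi_R)_*\nu_0]$ increases to $W_m[\nu_0]\ge W_0[\nu_0]$. At fixed $R$ it is continuous in $\nu_0$. Lemmas 3(a) and 4(b) thus bound the contribution of a small neighborhood of $\nu_0$, with an exponent arbitrarily close to $F_\tau[\nu_0]$. A finite covering gives
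$$
Z^{(m)}(E)\le e^{-\Lambda(\inf_EF_\tau-o(1))}.\tag{5.4}
$$

*Removal of the mass.* Take $0<\gamma<1$, and put $m=\gamma^{3/2}$ and $J=\mathcal W_m-\mathcal W_{1/N}$. Hölder's inequality gives
$$
Z(E)\le Z^{(m)}(E)^{1-\gamma}\,\mathcal I^{\gamma},\qquad
\mathcal I=\int d\mathbb M\,e^{-\Lambda(\mathcal W_m-J/\gamma+\langle|{\rm tr}X|\rangle)} .
$$
We use Lemma 4(c) together with the elementary bounds
$$
G_m(x,0)\ge\frac{|x|}2+\tau\ln(1-e^{-|x|/\tau}),\qquad
G_m(x,0)-G_0(x,0)\le\frac\tau2\ln\Big(1+\frac{m^2}{x^2}\Big)+\frac m2 .
$$
At fixed $\gamma$, the terms with $i=j$ contribute $O(\ln N/N)$. The bracket in the exponent of $\mathcal I$ is therefore at least
$$
\Big\langle\tfrac12{\rm tr}|X|-\frac1{N^2}\sum_{i\ne j}w(x_i-x_j)\Big\rangle-1
$$
for large $N$, where
$$
w(x)=-\tau\ln(1-e^{-|x|/\tau})+\frac\tau{2\gamma}\ln\Big(1+\frac{m^2}{x^2}\Big).
$$
Because $m=\gamma^{3/2}$, the integral $\int w^{3/2}dx$ is bounded independently of $\gamma$.

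The Lieb–Thirring inequality [19] states that the negative eigenvalues of $-\hbar^2\partial^2-w$ sum to at least $-C\hbar^{-1}\int w^{3/2}dx$. Apply it to $N-1$ fermions in the field of the remaining one, and average over the choice of that one. This gives
$$
\frac1{N^2}\sum_{i\ne j}w(x_i-x_j)\le-\frac1{4N^3}\sum_i\partial_i^2+C\int w^{3/2}dx .
$$
Half of the kinetic energy in (3.1) thus absorbs the singular term. We obtain $\mathcal I\le e^{C'\Lambda}$, with $C'$ independent of $\gamma$. Insert (5.4) and let $\gamma\to0$. ∎

## 6 Equations of the critical temperatures

### 6.1 The uniform phase and $\tau_1$

For a density independent of $\alpha$, (5.3) becomes $\theta''=-2\rho$. Up to translation, it has a unique solution of unit mass:
$$
\rho_u(x)=\frac{\sqrt3}{4\ell}\,n(x/\ell),\qquad \ell^3=\frac{\sqrt3\,\pi^2}{16},\qquad \ell=1.022304\ldots
$$
Here $n(s)$ is even, $n(0)=1$, and on its support
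$$
(n^2)''=-n,\qquad (nn')^2=\tfrac13(1-n^3).\tag{6.1}
$$
The support is $|s|\le s_0=B(\frac23,\frac12)/\sqrt3=1.493668\ldots$, and $\int n^3ds=8s_0/7$.

Rescaling $x$ shows that the energy equals $3K$. It is therefore
$$
e_0=\tfrac37\,\ell s_0=0.65442\ldots,\tag{6.2}
$$
independently of $\tau$. The value $2e_0$ reproduces the Born–Oppenheimer bound $1.308$ of [12], whose Hamiltonian is twice ours.

Linearize (5.3) with a perturbation proportional to $\cos\alpha$. The resulting operator is
$$
-\partial_x^2+\tau^{-2}-V_u,\qquad V_u=\frac2{\pi^2\rho_u},
$$
with $V_u=0$ outside the support. Higher harmonics are more stable. Let $-k_1^2$ be the lowest eigenvalue of $-\partial_s^2-1/(2n)$, again with zero potential outside the support. The uniform phase becomes unstable at
$$
\tau_1=\ell/k_1 .
$$
This is the Jeans instability of the fluid layer. In Appendix B we prove
$$
1.58<\tau_1<1.64 .\tag{6.3}
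$$

Below $\tau_1$, no other equilibrium can approach the uniform one. The precise statement, proved in Appendix D, is the following.

**Lemma 5.** Suppose that $\tau_j\to\tau_*\in[0,\tau_1)$, and that minimizers $\rho_j$ of $F_{\tau_j}$ converge weakly to $\rho_u$. Then $\rho_j$ is independent of $\alpha$ for large $j$.

### 6.2 The transition point $\tau_c$

By (5.2), $f$ is non-increasing. Also $f\le e_0$. We define
$$
\tau_c=\sup\{\tau:\ f(\tau)=e_0\}.
$$

By Jensen's inequality, the minimizer of $F_0$ is $\rho_u$. Compactness and Lemma 5 then show that it is also the minimizer for small $\tau$. Hence $\tau_c>0$.

In Appendix C we exhibit a localized drop whose energy is less than $e_0$ at $\tau=25/16$. Together with (6.3), this gives
$$
\tau_c<1.5625<1.58<\tau_1 .\tag{6.4}
$$

For $\tau<\tau_c$, every minimizer is uniform. Otherwise (5.2) would give $f<e_0$ at a slightly larger temperature that is still below $\tau_c$. For $\tau>\tau_c$, no minimizer is uniform.

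Now let $\tau\downarrow\tau_c$. A subsequence of the minimizers converges to a minimizer $\rho_c$ at $\tau_c$. By (6.4) and Lemma 5, $\rho_c$ is not uniform. Thus two distinct phases coexist at $\tau_c$. Moreover, $f(\tau)\le F_\tau[\rho_c]$, and the right side has a strictly negative derivative at $\tau_c$ by (5.2). So $f$ has a kink, and the latent heat is positive.

We next show that the Polyakov loop detects this transition. We use two-point symmetrization, as in [20].

**Lemma 6.** A non-uniform minimizer has $u_1\ne0$. If it is rotated so that $u_1>0$, then $\rho(x,\alpha)$ is even in $\alpha$ and non-increasing in $|\alpha|\in[0,\pi]$.

*Proof.* Let $\sigma$ be the reflection $\alpha\to2a-\alpha$. On $H=\{a<\alpha<a+\pi\}$, put $d=\rho-\rho\circ\sigma$. The odd part of $\rho$ contributes
$$
-\frac12\iint_{H\times H}d(z)\,d(z')\,\big[G(z-\sigma z')-G(z-z')\big]\,dz\,dz'
$$
to the energy, and the bracket is strictly positive.

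Exchanging the values of $\rho$ at $z$ and $\sigma z$ preserves $K$ and the even part of $\rho$. Such exchanges can replace $d$ by $|d|$. For a minimizer, $d$ must therefore have a single sign on $H$.

Since ${\rm Im}(e^{-ia}u_1)=\int_Hd\,\sin(\alpha-a)\,dz$, this sign is determined by $u_1$. If $u_1=0$, then $d=0$ for every $a$, and $\rho$ is uniform. If $u_1>0$, then for every reflection the density is at least as large on the side containing $\alpha=0$. This is the stated monotonicity. ∎

By compactness and Lemma 5, the non-uniform minimizers with $\tau\in[\tau_c,25/16]$ form a compact set modulo translations. Lemma 6 then gives a constant $u_*$ such that
$$
|u_1|\ge u_*>0\qquad\text{for all these minimizers.}\tag{6.5}
$$

### 6.3 The gapped phase and $\tau_2$

We call a density gapped if it vanishes for all $x$ when $\alpha$ lies in some arc. Let $\tau_2$ be the infimum of the temperatures above which all minimizers are gapped. Clearly $\tau_2\ge\tau_c$. We show that $\tau_2$ is finite.

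The functions $\rho(x',\alpha')$ and $G(x-x',\pi-\alpha')$ are both even and non-increasing in $|\alpha'|$. The angular mean of the second is $|x-x'|/2\ge0$. Chebyshev's integral inequality gives $(G*\rho)(x,\pi)\ge0$, and so $\theta(x,\pi)\le\mu$. It is therefore enough to show that $\mu<0$ at large $\tau$.

Put $\zeta=x/\tau+i\alpha$, and let $\tilde\rho=\tau\rho/2\pi$ be the density with respect to $d^2\zeta$. Then
$$
\frac K\tau=\frac{2\pi^4}{3\tau^3}\int\tilde\rho^3d^2\zeta,\qquad \frac G\tau=\ln\Big|2\sinh\frac\zeta2\Big| .\tag{6.6}
$$
A disk of radius $\tau^{-3/4}$ gives $f/\tau\le-\frac34\ln\tau+C$.

For a lower bound, note that $G/\tau\ge\ln|\zeta|-C$ when $|\alpha|\le\pi$. For any $r>0$, Hölder's inequality gives
$$
\int\ln|\zeta-\zeta'|\,\tilde\rho(\zeta')\,d^2\zeta'\ge\ln r-C\|\tilde\rho\|_3\,r^{4/3}.
$$
Choose $r=\|\tilde\rho\|_3^{-3/4}$. We obtain
$$
\frac f\tau\ge\frac K\tau-\frac14\ln\frac K\tau-\frac34\ln\tau-C .
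$$
The two bounds on $f$ imply $K\le C\tau$. Hence $\mu=2f+K\le-\frac32\tau\ln\tau+C\tau$, which is negative for large $\tau$.

## 7 $D$-dependence of the critical temperatures and of their gap

Restoring the unit $\Delta$, we can summarize Sec. 6 as follows.

**Theorem 2.** The limiting theory of Theorem 1 has the critical temperatures
$$
T_i=\tau_i\Big(\frac\lambda{D-1}\Big)^{1/3},\qquad i=c,1,2,
$$
where $0<\tau_c<1.5625$, $1.58<\tau_1<1.64$ and $\tau_c\le\tau_2<\infty$. The equilibrium is uniform below $T_c$, non-uniform above $T_c$, and gapped above $T_2$. At $T_c$ the entropy and the Polyakov loop jump. The uniform phase remains linearly stable over an interval of width
$$
T_1-T_c>0.0175\Big(\frac\lambda{D-1}\Big)^{1/3}.
$$

Convergence to a function with a kink does not by itself give a first-order transition at fixed $\epsilon$. The bound on $Z(E)$ does give one.

**Theorem 3.** For every small $\eta>0$ there are $\epsilon_0,c>0$ with the following property. If $0<\epsilon<\epsilon_0$ and $N$ is sufficiently large, there is a $\tau$ with $|\tau-\tau_c|<\eta$ at which the model (2.2) satisfies
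$$
{\rm Prob}\big(|u_1|<\tfrac13u_*\big)=\tfrac12,\qquad
{\rm Prob}\big(\tfrac13u_*\le|u_1|\le\tfrac23u_*\big)\le e^{-c\epsilon N^2}.
$$
The second inequality holds throughout $|\tau-\tau_c|\le\eta$.

*Proof.* By (6.5), the closed set $E=\{\frac13u_*\le|u_1|\le\frac23u_*\}$ contains no minimizer for $|\tau-\tau_c|\le\eta$. By compactness, $\inf_EF_\tau-f(\tau)$ has a positive lower bound on this interval. Theorem 1 gives the inequality.

The same argument shows that ${\rm Prob}(|u_1|<\frac13u_*)$ is exponentially close to $1$ at $\tau_c-\eta$, and to $0$ at $\tau_c+\eta$. At finite $N$ this probability is continuous in $\tau$, so it takes the value $\frac12$ in between. ∎

A two-peak distribution of $|u_1|$ is the criterion by which a first-order transition is identified in the simulations of [6].

Let us compare these results with [11]. There the uniform phase ends continuously at $T_1$, and a non-uniform phase occupies the gap between $T_1$ and $T_2$. Near $D=1$ this sequence does not occur. The system leaves the uniform phase discontinuously at $T_c<T_1$, as black strings and fluid cylinders do in low dimensions.

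The dependence on $D$ also differs. Continued toward $D=1$, (1.1) grows as $\lambda^{1/3}/[6(D-1)]$. We find instead
$$
T_2-T_1=(\tau_2-\tau_1)\Big(\frac\lambda{D-1}\Big)^{1/3},
$$
so the gap grows at most as $(D-1)^{-1/3}$.

As a rough indication of the range of validity, put $\lambda=1$ and extrapolate the leading terms. They give $T_1\approx1.6$ at $D=2$ and $T_1\approx1.3$ at $D=3$. The transition temperatures measured in [6] are $1.32$ and $1.10$. The ground-state energy per $N^2$ at $D=2$ becomes $0.654$, against the measured $0.70$ quoted in [8].

## 8 Critical temperatures of the $Z_m$ symmetric solutions

In this section $m$ is a positive integer. Every $Z_m$ symmetric density has the form $\rho^{(m)}(x,\alpha)=\rho(x,m\alpha)$. This substitution preserves $F_0$ and moves the Fourier mode $k$ to $mk$. By (5.2),
$$
F_{m\tau}[\rho^{(m)}]=F_\tau[\rho].
$$
Within the $Z_m$ symmetric sector of the fluid, the critical temperatures are therefore exactly $mT_c$, $mT_1$ and $mT_2$. The scaling found in [11] at large $D$ thus also holds near $D=1$, where the transition in every sector is of first order.

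For $m\ge2$ these densities have $u_1=0$. By Lemma 6, the non-uniform ones are never global minimizers.

## 9 Conclusion and comment

We have shown that the interpolation (2.2) between the $D=1$ and $D=2$ gauge theories becomes a self-gravitating fluid as $D\to1$. The pressure comes from the Fermi statistics of the eigenvalues of one matrix, and the attraction from the fluctuations of the others. The instability of the uniform phase is a Jeans instability, and a first-order transition precedes it.

At this end of the range of $D$, the correspondence with a fluid is thus a theorem, and the transition order agrees with low-dimensional gravity. The counterexample proposed in [11] does not arise there. We make no claim about large $D$.

Two questions remain open. The first is whether $\tau_2=\tau_c$. The trial drop of Appendix C occupies only $|\alpha|\le2.38$, which suggests that the system jumps directly into the gapped phase. This would make $T_2-T_1$ negative, but we have not proved it. The second is whether the first-order line continues to $\epsilon=1$, as [6] suggests. The measure (2.2) is positive for all $\epsilon$, so this can be tested by simulations at intermediate values.

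## Appendix A. Proof of Lemma 1

Write $X(t)-X(0)=(t/b)\,\Xi+B(t)$. Here $\Xi=UXU^\dagger-X$, and $B$ is an independent Brownian bridge from $0$ to $0$ in $N^2$ dimensions.

The heat kernel is proportional to $e^{-N^2\|\Xi\|^2/2\epsilon b}$. Multiplying it by $e^{N^2\|\Xi\|^2/4\epsilon b}$ gives $2^{N/2\cdot N}$ times the kernel with $\epsilon$ doubled. Let $p$ be the corresponding one-particle kernel. The fermion representation and Hadamard's inequality give
$$
\int d\mathbb M\,e^{-{\rm Tr}|X|+N^2\|\Xi\|^2/4\epsilon b}
=\frac{2^{N^2/2}}{N!}\int\det[p(x_i,x_j)]\prod_ie^{-|x_i|}dx_i
\le2^{N^2/2}\,\frac{(2p(0,0))^N}{N!}.
$$

The bridge is bounded by twice the supremum of a Brownian motion. Doob's inequality then gives
$$
\mathbb E\exp\Big(\frac{N^2\sup_t\|B\|^2}{32\epsilon b}\Big)\le4\Big(\frac43\Big)^{N^2/2}.
$$

Put $\Theta=\sup_t\|X(t)-X(0)\|$, so that $\Theta^2\le2\|\Xi\|^2+2\sup_t\|B\|^2$. For large $N$ we obtain
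$$
\int d\mathbb M\,e^{-{\rm Tr}|X|+N^2\Theta^2/64\epsilon b}\le e^{CN^2},
$$
with $C$ independent of $\epsilon$. On the set in the lemma, ${\rm Tr}|X|\le N(A+\Theta)$ and $\Theta^2>\sqrt\epsilon$. For large $N$, its measure is therefore at most $\exp[CN^2+NA-N^2/(128b\sqrt\epsilon)]$. ∎

## Appendix B. Bounds on $\tau_1$

**Lower bound.** We use Barta's method [21]. Suppose that a positive decaying function $\psi$ satisfies $(-\partial_s^2-1/(2n)+k^2)\psi\ge0$. Integrating against the positive ground state gives $k_1\le k$.

Take $k=1.12/\sqrt3$. For $|s|\le s_0$ put
$$
\psi=1+0.56\,n^2-0.5\,n^3+0.156\,n^4+0.025\,n^5-0.027\,n^6\ \ge1 ,
$$
and for $|s|>s_0$ put $\psi=e^{-k(|s|-s_0)}$. By (6.1), $(n^2)'=-2/\sqrt3$ at $s_0$, so $\psi$ is $C^1$.

Equation (6.1) also gives
$$
3n^3\Big(\partial_s^2+\frac1{2n}\Big)n^j=j(j-2)\,n^{j-1}-(j+1)\big(j-\tfrac32\big)\,n^{j+2}.
$$
Inside the support we therefore have
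$$
3\Big(-\partial_s^2-\frac1{2n}+k^2\Big)\psi=0.0064+n\,Q(n),
$$
where, exactly,
$$
Q=0.465-1.649536\,n+1.3228\,n^2+0.7206864\,n^3-0.81914\,n^4-0.0338688\,n^5 .
$$
Comparing coefficients shows that, for $n\ge0$,
$$
Q\ge(n-0.61)^2\,(1.2566-0.3167\,n-0.8606\,n^2-0.0339\,n^3)-0.003 .
$$
The cubic factor is decreasing, and it is positive at $n=1$. Hence $0.0064+nQ>0$ on $[0,1]$. We conclude that $\tau_1\ge\sqrt3\,\ell/1.12>1.58$.

**Upper bound.** In the Rayleigh quotient, take $\psi=1$ on the support and $\psi=e^{-0.63(|s|-s_0)}$ outside. We have
$$
\int_0^{s_0}\frac{ds}{2n}=\frac{B(\frac13,\frac12)}{2\sqrt3}=1.2143\ldots
$$
This gives $k_1^2\ge(1.2143-0.315)/(s_0+1/1.26)>0.393$, and so $\tau_1<1.64$.

## Appendix C. A drop with lower free energy

In the variables of (6.6), with $\zeta=\xi+i\alpha$, take
$$
\tilde\rho=\frac3{2\pi ac}\Big(1-\frac{\xi^2}{a^2}-\frac{\alpha^2}{c^2}\Big)_+^{1/2},\qquad a<c<\pi .
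$$
Its pressure term is $K/\tau=9\pi^2b^3/(10a^2c^2)$.

The difference of two independent points can be written as $\zeta=r(a\cos\phi+ic\sin\phi)$. Here $\phi$ is uniform, and $r$ is the distance between two independent points drawn from the density with $a=c=1$. A bar denotes the average.

That density has $\overline{|\zeta|^2}=2/5$ and $\overline{|\zeta|^4}=8/35$. Hence $\overline{r^2}=4/5$ and $\overline{r^4}=192/175$. Its mass within radius $\varrho$ is $1-(1-\varrho^2)^{3/2}$, so Newton's theorem gives
$$
\overline{\ln r}=-\int_0^1\big[1-(1-\varrho^2)^{3/2}\big]^2\frac{d\varrho}\varrho=2\ln2-\frac74 .
$$
The angular averages for the difference $\zeta$ are
$$
\overline{\ln|\zeta|}=\overline{\ln r}+\ln\frac{a+c}2,\qquad
\overline{\zeta^{2j}}=\overline{r^{2j}}\binom{2j}j\Big(\frac{a^2-c^2}4\Big)^j .
$$

Since $|\zeta|\le2c<2\pi$, we may expand
$$
\ln\Big|2\sinh\frac\zeta2\Big|=\ln|\zeta|+{\rm Re}\sum_{l\ge1}\ln\Big(1+\frac{\zeta^2}{4\pi^2l^2}\Big)
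=\ln|\zeta|+{\rm Re}\Big(\frac{\zeta^2}{24}-\frac{\zeta^4}{2880}+\cdots\Big).
$$
The coefficients alternate in sign, and so do the moments. Every term of the power series therefore has a negative average, and truncation gives an upper bound:
$$
bF_\tau\le\frac{9\pi^2b^3}{10a^2c^2}+\ln\frac{a+c}2+2\ln2-\frac74-\frac{c^2-a^2}{60}-\frac{(c^2-a^2)^2}{7000}.
$$

Take $b=0.64$, that is $\tau=25/16$, with $a=1.38$ and $c=2.38$. The right side is
$$
0.215859+0.631272-0.363706-0.062667-0.002020<0.41875 .
$$
The uniform phase has $be_0>0.41882$. Hence $f(25/16)<e_0$.

## Appendix D. Proof of Lemma 5

Let $\theta_j$ be the function (5.3) for $\rho_j$, and $\theta_u$ that for $\rho_u$.

Both $\tilde G$ and $\partial_x\tilde G$ belong to $L^{3/2}$, and their norms vanish as $\tau\to0$. The $\rho_j$ are bounded in $L^3$, and $\tilde G*\rho_u=0$. It follows that $\tilde G*\rho_j$ and its $x$-derivative tend to zero locally uniformly. The $x$-derivative of the remaining part of $\theta_j$ is determined by the cumulative distribution of $x$, which converges uniformly.

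We also have $\theta_j(x,\alpha)\le\theta_j(0,0)-|x|+C$. The condition of unit mass then fixes the additive constant in $\theta_j$. Thus $\theta_j\to\theta_u$ and $\partial_x\theta_j\to\partial_x\theta_u$ locally uniformly, and the supports of the $\rho_j$ stay bounded.

Suppose that $\rho_j$ is not uniform. Choose a rotation by $a_j$ such that
$$
w_j(x,\alpha)=\theta_j(x,\alpha+a_j)-\theta_j(x,\alpha)
$$
is not identically zero. This function decays at infinity and has zero angular mean. It satisfies
$$
-(\partial_x^2+\tau_j^{-2}\partial_\alpha^2)\,w_j=V_jw_j ,\tag{D.1}
$$
where $V_j$ is the difference quotient of the function $(2\sqrt2/\pi)\,\theta_+^{1/2}$ between the two values of $\theta_j$.

We have $V_j\to V_u$ almost everywhere. Moreover, $V_j$ is bounded by a constant times the sum of $\theta_j^{-1/2}1_{\theta_j>0}$ and its rotation. Since $\partial_x\theta_u\ne0$ at the edges of the support, the $V_j$ are bounded in $L^p$ for every $p<2$. Hence $V_j\to V_u$ in $L^{3/2}$.

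Fix $\tau_0\in(\tau_*,\tau_1)$, and put
$$
\mathcal E(w)=\int\big[(\partial_xw)^2+\tau_0^{-2}(\partial_\alpha w)^2\big]dz .
$$
By the definition of $\tau_1$, there is a $\gamma>0$ such that $\int V_uw^2dz\le(1-\gamma)\,\mathcal E(w)$ for all $w$ of zero angular mean. For such $w$, Sobolev's inequality gives $\|w\|_6^2\le C\mathcal E(w)$.

Multiply (D.1) by $w_j$ and integrate. For large $j$ we have $\tau_j<\tau_0$, and so
$$
\mathcal E(w_j)\le\int V_jw_j^2\,dz\le\big(1-\gamma+C\|V_j-V_u\|_{3/2}\big)\,\mathcal E(w_j).
$$
This is impossible for large $j$. ∎
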